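# A Short Proof of the Asymptotics of Sequential Composite Hypothesis Testing under Probabilistic Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan, Li and Tan found the second-order error exponents for sequentially testing one distribution on a finite alphabet against a convex set of distributions, when the test may use more than $n$ samples only with probability below $\epsilon$. Their proof differentiates the constrained maximum likelihood estimate twice and imports an error bound for the generalized sequential probability ratio test. We give a short proof that needs neither step. One union bound over types controls both the type-I error and the stopping time under the null hypothesis. The argument removes the smoothness and rank conditions on the set and improves the remainder from $o(\sqrt n)$ to $O(\log n)$. With nets in place of types, it also gives the first-order theorem for general alphabets.

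## I. Introduction

A sequential test can make both of its error probabilities small at once, because it may keep sampling when the evidence is unclear. We study how small they can be when the null hypothesis is simple, the alternative is composite, and the probability of sampling beyond time $n$ must be less than a fixed $\epsilon\in(0,1)$. Pan, Li and Tan [1] answered this question. Their main result, the second-order exponent region [1, Theorem 8], is the theorem we reprove.

### A. Related works

For two simple hypotheses, Strassen [2] obtained the second-order term for fixed-length tests, and Li and Tan [3] obtained it for sequential tests. For composite hypotheses, Li, Liu and Ying [4] analyzed the generalized sequential probability ratio test (GSPRT).

The closest work is [1], which contains the only earlier proof of the theorem known to us. It takes the error bounds of the GSPRT from [4] and the converse for a fixed alternative from [3]. Its central step is a central limit theorem for the maximal log-likelihood ratio. This step uses the Karush–Kuhn–Tucker conditions, the inverse function theorem and a second-order Taylor expansion.

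There are other routes to limit theorems of that kind. Shapiro [5] treats optimal values of stochastic programs by an extended delta method. Deep and Agrawal [6] treat a Kullback–Leibler projection statistic by tracking its dual optimizer. Tomamichel and Hayashi [7] obtain second-order terms for fixed-length composite tests from a universal distribution and an expansion of Rényi divergences. Such limit theorems do not bound the exponentially small type-I error of the GSPRT, which needs a separate argument.

Our ingredients are known. The inequality in Lemma 3(i) is the optimality condition for the reverse information projection [8] and for log-optimal portfolios [9, Ch. 16]. It underlies the tests of [10] and the treatment of misspecified convex models in [11]. Lemma 3(ii) rests on Csiszár's Pythagorean inequality [12]. Paying a polynomial factor for a composite class is the standard device of the method of types [9, Ch. 11], and is also the idea behind [7]. Cutting a sequential test at a quadratic horizon appears in [13]. The changes of measure in Lemma 1 are classical. What we add is their combination into a proof that never studies how the maximizer depends on the data.

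### B. Main contributions

- First, we replace the analysis of the maximizer by a union bound (Proposition 4). At time $k$, the maximum over the alternative is a maximum over polynomially many fixed points. By convexity, the likelihood ratio of each point against the projection of the null distribution has mean at most one. Hence the maximal log-likelihood ratio is, with high probability, within $O(\log k)$ of an ordinary random walk.
- Second, the same union bound controls the type-I error, and the converse is a change of measure at the fixed time $n$. No result of [1], [3] or [4] is used. Apart from elementary facts, the second-order proof cites only Pinsker's inequality and the Berry–Esseen theorem.
- Third, the proof gives more than the original statement. Conditions (A3′) and (A4′) of [1] are not needed, the thresholds are explicit, and the remainder is $O(\log n)$.

### C. Paper Outline

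Section II sets up the problem. Section III proves the first-order theorem. Section IV proves the main, second-order theorem and does not depend on Section III. Three routine lemmas are proved in the appendix.

## II. Problem Formulation

The observations $X_1,X_2,\dots$ are i.i.d. with density $p$, and the hypotheses are
$$H_0:\ p=p_0,\qquad H_1:\ p\in\{p_\gamma:\gamma\in\Gamma\}.$$
Each $p_\gamma$ differs from $p_0$ and is mutually absolutely continuous with it. We write $P_0,P_\gamma$ for the laws of the sequence and $\mathbb E_0,\mathbb E_\gamma$ for the expectations.

A test $(\delta,\tau)$ consists of a stopping time $\tau$, almost surely finite under each of these laws, and an $\mathcal F_\tau$-measurable decision $\delta\in\{0,1\}$. Its error probabilities are
$$\mathsf P_{1|0}=P_0(\delta=1),\qquad \mathsf P_{0|1}=\sup_{\gamma\in\Gamma}P_\gamma(\delta=0).$$
A sequence of tests $(\delta_n,\tau_n)$ satisfies the *probabilistic constraints* if, for all large $n$,
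$$P_0(\tau_n>n)<\epsilon\quad\text{and}\quad\sup_{\gamma\in\Gamma}P_\gamma(\tau_n>n)<\epsilon. \tag{1}$$

Logarithms are natural. Put
$$S_k(\gamma)=\sum_{i=1}^k\log\frac{p_\gamma(X_i)}{p_0(X_i)},\qquad S_k=\sup_{\gamma\in\Gamma}S_k(\gamma).$$
The GSPRT with thresholds $A,B>0$ stops at the first $k$ with $S_k\notin[-B,A]$. It decides $1$ if $S_k>A$ and $0$ if $S_k<-B$. Thus
$$\{\tau>k\}\subset\{-B\le S_k\le A\}. \tag{2}$$
It stops $P_\gamma$-almost surely, since $S_k\ge S_k(\gamma)\to\infty$ by the strong law. We check termination under $P_0$ in each setting below.

In both settings the minima
$$D_0=\min_{\gamma\in\Gamma}D(p_\gamma\|p_0),\qquad D_1=\min_{\gamma\in\Gamma}D(p_0\|p_\gamma)$$
exist and are positive. Let $\gamma^*$ and $\gamma'$, respectively, attain them.

**Lemma 1.** *(i) Every GSPRT satisfies $\mathsf P_{0|1}\le e^{-B}$.*

*(ii) If a test satisfies (1) at time $n$, then for all $\gamma\in\Gamma$ and $t\in\mathbb R$,*
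$$\mathsf P_{0|1}\ge e^{-t}\big[P_0(-S_n(\gamma)\le t)-\epsilon-\mathsf P_{1|0}\big], \tag{3}$$
$$\mathsf P_{1|0}\ge e^{-t}\big[P_\gamma(S_n(\gamma)\le t)-\epsilon-\mathsf P_{0|1}\big]. \tag{4}$$

The proof is in Appendix A.

## III. First-order Asymptotics

A pair $(E_0,E_1)$ is *$\epsilon$-achievable* if some sequence of tests satisfies the probabilistic constraints and
$$\liminf_{n\to\infty}\frac1n\log\frac1{\mathsf P_{1|0}}\ge E_0,\qquad \liminf_{n\to\infty}\frac1n\log\frac1{\mathsf P_{0|1}}\ge E_1.$$
Write $\xi(\gamma)=\log(p_\gamma(X)/p_0(X))$. We assume the following.

- **(F1)** The set $\Gamma\subset\mathbb R^d$ is compact, and $D(p_\gamma\|p_0)$ and $D(p_0\|p_\gamma)$ are finite, positive and continuous in $\gamma$.
- **(F2)** For all $\gamma,\tilde\gamma\in\Gamma$, we have $|\xi(\gamma)-\xi(\tilde\gamma)|\le M(X)\|\gamma-\tilde\gamma\|_\infty$, where $M(X)$ has finite moments of all orders under $P_0$.

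These follow from Conditions (A1)–(A3) of [1] and the convexity of $\Gamma$, which is assumed in the abstract of [1]. Indeed, take $M=\max_\gamma\|\nabla_\gamma\xi(\gamma)\|_1$ and apply the mean value theorem. Condition (A3) gives $P_0(M>x)\le e^{-(\log x)^\alpha}$ for large $x$ and some $\alpha>1$, so all moments of $M$ are finite.

**Theorem 2** (cf. [1, Theorem 1])**.** *Assume (F1) and (F2), and let $0<\epsilon<1$. A pair of positive numbers $(E_0,E_1)$ is $\epsilon$-achievable if and only if $E_0\le D_0$ and $E_1\le D_1$. A sequence of GSPRTs achieves $(D_0,D_1)$.*

The converse in [1] is also restricted to positive pairs. This is necessary, because a test that always decides $1$ achieves $(0,E_1)$ for every $E_1$.

### A. Proof of Achievability of Theorem 2

For $0<s<1$, consider the Rényi divergence $R_s(\gamma)=\frac1{s-1}\log\mathbb E_0e^{s\xi(\gamma)}$. It is continuous in $\gamma$, because $e^{s\xi(\gamma)}$ is continuous in $\gamma$ and bounded in $L^{1/s}(P_0)$. It increases to $D(p_\gamma\|p_0)$ as $s\uparrow1$ [14]. By Dini's theorem, $r_s:=\min_\gamma R_s(\gamma)\to D_0$. For every $\gamma$ and $k$,
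$$\mathbb E_\gamma e^{-(1-s)S_k(\gamma)}=\mathbb E_0e^{sS_k(\gamma)}\le e^{-k(1-s)r_s}. \tag{5}$$

*Type-I error.* Fix $s$ with $r_s>0$ and an integer $m\ge3$. Given $k\ge 1$ and $A>0$, put $L=ke^{A/m}$. Choose a $1/(kL)$-net of $\Gamma$ with at most $C(kL)^d$ points, where $C$ depends only on $\Gamma$. If $M(X_i)\le L$ for all $i\le k$, then $S_k$ exceeds the maximum of $S_k(\gamma)$ over the net by at most $1$. The union bound, Markov's inequality and (5) give
$$P_0(S_k>A)\le \mathbb E_0[M^m]\,k^{1-m}e^{-A}+Ck^{2d}e^{dA/m}e^{-s(A-1)}e^{-k(1-s)r_s}.$$
Summing over $k$ gives $\mathsf P_{1|0}\le C_{s,m}e^{-(s-d/m)A}$, whatever $B$ is. Since $s$ can be close to $1$ and $m$ can be large,
$$\mathsf P_{1|0}\le e^{-(1-o(1))A}\quad\text{as }A\to\infty. \tag{6}$$

*Stopping time.* Apply (F2) and the strong law on a fixed $\theta$-net of $\Gamma$. This gives $\limsup_k S_k/k\le-D_1+\theta\,\mathbb E_0M$ almost surely under $P_0$. Letting $\theta\to0$ gives $\limsup_kS_k/k\le-D_1$. In particular, every GSPRT stops $P_0$-almost surely.

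Take $A_n=n(D_0-\eta)$ and $B_n=n(D_1-\eta)$ for small $\eta>0$. By (2), $P_0(\tau_n>n)\le P_0(S_n\ge -B_n)\to0$. Choose $s$ with $r_s\ge D_0-\eta/2$. Then (2), Markov's inequality and (5) give, for every $\gamma$,
$$P_\gamma(\tau_n>n)\le P_\gamma(S_n(\gamma)\le A_n)\le e^{-n(1-s)\eta/2}.$$
So (1) holds for large $n$ for each fixed $\eta$. It therefore also holds if $\eta=\eta_n\to0$ slowly enough. By (6) and Lemma 1(i), the resulting tests achieve $(D_0,D_1)$. ∎

### B. Proof of Strong Converse of Theorem 2

If $E_0,E_1>0$, both errors tend to zero. Fix $\eta>0$. Use (3) with $\gamma=\gamma'$ and $t=n(D_1+\eta)$, and use (4) with $\gamma=\gamma^*$ and $t=n(D_0+\eta)$. By the weak law, both brackets tend to $1-\epsilon>0$. Hence $E_1\le D_1+\eta$ and $E_0\le D_0+\eta$. Let $\eta\to0$. ∎

## IV. Second-order Asymptotics

### A. Other Assumptions and Preliminary Results

We now identify $\gamma$ with the probability mass function $p_\gamma$. In place of (F1) and (F2), we make one assumption.

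- **(S)** The alphabet has $d$ letters, $p_0$ is strictly positive, and $\Gamma$ is a nonempty compact convex set of strictly positive distributions with $p_0\notin\Gamma$.

This holds in the setting of [1, Section IV], by Conditions (A1′) and (A2′) alone. Strict convexity makes $\gamma^*$ and $\gamma'$ unique.

Let $V(p\|q)=\mathrm{Var}_p[\log(p(X)/q(X))]$, and let $\Phi$ be the standard normal distribution function. Fix $\epsilon\in(0,1)$ and put
$$z=\Phi^{-1}(\epsilon),\qquad V_0=V(\gamma^*\|p_0),\qquad V_1=V(p_0\|\gamma'),$$
$$a_n=nD_0+z\sqrt{nV_0},\qquad b_n=nD_1+z\sqrt{nV_1}.$$
Constants below may depend on $p_0$, $\Gamma$ and $\epsilon$, but not on $n$ or $\gamma$.

The first lemma, proved in Appendix B, records the optimality of $\gamma'$ and $\gamma^*$.

**Lemma 3.** *There is a constant $K_1\ge 0$ such that, for all $\gamma\in\Gamma$ and $n\ge1$:*

*(i) $\sum_xp_0(x)\,\gamma(x)/\gamma'(x)\le1$;*

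*(ii) $nD(\gamma\|p_0)+z\sqrt{nV(\gamma\|p_0)}\ge a_n-K_1$.*

The next proposition is the core of the proof. Let $\rho=\max_{\gamma\in\Gamma}\sum_x\sqrt{p_0(x)\gamma(x)}$. By the Cauchy–Schwarz inequality and compactness, $\rho<1$.

**Proposition 4.** *For all $k\ge1$ and $t\in\mathbb R$,*
$$P_0\big(S_k-S_k(\gamma')\ge t\big)\le(k+1)^de^{-t}, \tag{7}$$
$$P_0(S_k\ge t)\le(k+1)^d\min\{e^{-t},\,\rho^ke^{-t/2}\}. \tag{8}$$

*Proof.* The function $\gamma\mapsto S_k(\gamma)$ depends on the sample only through its type, that is, its letter counts. There are at most $(k+1)^d$ types. Choosing one maximizer for each gives a nonrandom set $\Gamma_k\subset\Gamma$ with
$$|\Gamma_k|\le(k+1)^d,\qquad S_k=\max_{\gamma\in\Gamma_k}S_k(\gamma).$$
For each fixed $\gamma\in\Gamma$, independence gives
$$\mathbb E_0e^{S_k(\gamma)-S_k(\gamma')}\le1,\qquad \mathbb E_0e^{S_k(\gamma)}=1,\qquad \mathbb E_0e^{S_k(\gamma)/2}\le\rho^k,$$
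where the first inequality uses Lemma 3(i). Apply Markov's inequality to each, and take a union bound over $\Gamma_k$. ∎

Since $S_n\ge S_n(\gamma')$, inequality (7) shows that $(S_n-S_n(\gamma'))/\sqrt n\to0$ in $P_0$-probability. Hence $(S_n+nD_1)/\sqrt n$ converges in law to $\mathcal N(0,V_1)$. This is the limit theorem established in the proof of [1, Proposition 6]. We will use (7) directly.

The last lemma is a form of the Berry–Esseen theorem and is proved in Appendix C.

**Lemma 5.** *Let $W_n$ be either $-S_n(\gamma')$ under $P_0$, or $S_n(\gamma)$ under $P_\gamma$ for some $\gamma\in\Gamma$. Put $w_n=\mathbb EW_n+z\sqrt{\mathrm{Var}\,W_n}$. There are constants $K>0$ and $n_0$ such that, in all these cases and for $n\ge n_0$,*
$$P(W_n\le w_n-K)\le\epsilon-\frac2{\sqrt n},\qquad P(W_n\le w_n+K)\ge\epsilon+\frac2{\sqrt n}.$$

Note that $w_n=b_n$ for $-S_n(\gamma')$ and $w_n=a_n$ for $S_n(\gamma^*)$. By Lemma 3(ii), $w_n\ge a_n-K_1$ for every $S_n(\gamma)$.

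### B. Definition and Main Results

Let $\mathcal G_\epsilon(p_0,\Gamma)$ be the set of $(G_0,G_1)\in\mathbb R^2$ for which some sequence of tests satisfies the probabilistic constraints and
$$\liminf_{n\to\infty}\frac{\log(1/\mathsf P_{1|0})-nD_0}{\sqrt n}\ge G_0,\qquad \liminf_{n\to\infty}\frac{\log(1/\mathsf P_{0|1})-nD_1}{\sqrt n}\ge G_1.$$

**Theorem 6** (cf. [1, Theorem 8])**.** *Under (S), for every $0<\epsilon<1$,*
$$\mathcal G_\epsilon(p_0,\Gamma)=\Big\{(G_0,G_1)\in\mathbb R^2:\ G_0\le\Phi^{-1}(\epsilon)\sqrt{V_0},\ \ G_1\le\Phi^{-1}(\epsilon)\sqrt{V_1}\Big\}.$$
*The whole region, including its boundary, is achieved by the GSPRTs with thresholds*
$$A_n=a_n-(d+2)\log(n+1),\qquad B_n=b_n-(d+2)\log(n+1).$$
*These tests have $\log(1/\mathsf P_{1|0})=a_n+O(\log n)$ and $\log(1/\mathsf P_{0|1})=b_n+O(\log n)$.*

The thresholds are positive for all large $n$. The finitely many remaining tests may be chosen arbitrarily.

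### C. Proof of the Achievability Part of Theorem 6

Take $n\ge n_0$ so large that $A_n,B_n>0$ and $\log(n+1)\ge K+K_1$.

*Termination.* By (2) and (8), $P_0(\tau_n>k)\le(k+1)^d\rho^ke^{B_n/2}$, which tends to $0$ as $k\to\infty$.

*Error probabilities.* Lemma 1(i) gives $\mathsf P_{0|1}\le e^{-B_n}$. For the type-I error, use the first bound in (8) for $k\le n^2$ and the second for $k>n^2$:
$$\mathsf P_{1|0}\le\sum_{k\ge1}P_0(S_k>A_n)\le(n^2+1)^{d+1}e^{-A_n}+\sum_{k>n^2}(k+1)^d\rho^k.$$
The last sum is $e^{-\Omega(n^2)}$, whereas $A_n=O(n)$. Therefore
$$\log\frac1{\mathsf P_{1|0}}\ge a_n-O(\log n),\qquad \log\frac1{\mathsf P_{0|1}}\ge b_n-O(\log n). \tag{9}$$

*Constraint under $H_0$.* Put $t_n=(d+1)\log(n+1)$, so that $B_n+t_n\le b_n-K$. By (2), (7) and Lemma 5,
$$\begin{aligned}
P_0(\tau_n>n)&\le P_0(S_n\ge-B_n)\\
&\le P_0\big(S_n-S_n(\gamma')\ge t_n\big)+P_0\big(-S_n(\gamma')\le B_n+t_n\big)\\
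&\le\frac1{n+1}+\epsilon-\frac2{\sqrt n}<\epsilon.
\end{aligned}$$

*Constraint under $H_1$.* We have $S_n\ge S_n(\gamma)$ and $A_n\le a_n-K_1-K$. By (2), Lemma 3(ii) and Lemma 5, every $\gamma\in\Gamma$ satisfies
$$P_\gamma(\tau_n>n)\le P_\gamma\big(S_n(\gamma)\le A_n\big)\le\epsilon-\frac2{\sqrt n}.$$

Thus (1) holds. By (9), these tests achieve the corner point, and hence the whole region. ∎

*Remark.* The argument in [1] uses $\mathsf P_{1|0}\le e^{-A}$, which does not hold for every GSPRT. Let $p_0$ be uniform on $\{1,2,3\}$, let $\Gamma=\{\gamma:\gamma(3)\le0.2,\ \min_x\gamma(x)\ge0.1\}$, and let $A=\log2$. Then $S_1=\log2.4>A$ whenever $X_1\ne3$, so $\mathsf P_{1|0}\ge2/3>e^{-A}$. The bound with a polynomial factor proved above is all that the theorem requires.

### D. Proof of the Converse Part of Theorem 6

Suppose a sequence of tests achieves some $(G_0,G_1)\in\mathbb R^2$. Both errors then decay exponentially, so both are at most $1/\sqrt n$ for large $n$.

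Use (3) with $\gamma=\gamma'$ and $t=b_n+K$, and use (4) with $\gamma=\gamma^*$ and $t=a_n+K$. By Lemma 5, both brackets are at least $1/\sqrt n$. Hence
$$\log\frac1{\mathsf P_{1|0}}\le a_n+\tfrac12\log n+K,\qquad \log\frac1{\mathsf P_{0|1}}\le b_n+\tfrac12\log n+K. \tag{10}$$
This gives $G_0\le z\sqrt{V_0}$ and $G_1\le z\sqrt{V_1}$. Together, (9) and (10) give the last assertion of the theorem. ∎

## Appendix

### A. Proof of Lemma 1

(i) On $\{\tau=k,\delta=0\}$ we have $S_k(\gamma)\le S_k<-B$. Hence
$$P_\gamma(\tau=k,\delta=0)=\mathbb E_0\big[e^{S_k(\gamma)};\,\tau=k,\delta=0\big]\le e^{-B}P_0(\tau=k).$$
Sum over $k$.

(ii) The event $F=\{\tau\le n,\ \delta=0,\ -S_n(\gamma)\le t\}$ is determined by $X_1,\dots,X_n$. So
$$\mathsf P_{0|1}\ge P_\gamma(F)=\mathbb E_0\big[e^{S_n(\gamma)};F\big]\ge e^{-t}P_0(F).$$
Also $P_0(F)\ge P_0(-S_n(\gamma)\le t)-P_0(\tau>n)-P_0(\delta=1)$, which proves (3). Exchanging the roles of $P_0$ and $P_\gamma$, with $F=\{\tau\le n,\ \delta=1,\ S_n(\gamma)\le t\}$, proves (4). ∎

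### B. Proof of Lemma 3

(i) The segment from $\gamma'$ to $\gamma$ lies in $\Gamma$. So the derivative of $D(p_0\|\cdot)$ at $\gamma'$ in the direction $\gamma-\gamma'$ is nonnegative. This derivative equals $1-\sum_xp_0(x)\gamma(x)/\gamma'(x)$.

(ii) In the same way, the derivative of $D(\cdot\|p_0)$ at $\gamma^*$ in the direction $\gamma-\gamma^*$ is nonnegative:
$$0\le\sum_x\big(\gamma(x)-\gamma^*(x)\big)\log\frac{\gamma^*(x)}{p_0(x)}=D(\gamma\|p_0)-D(\gamma\|\gamma^*)-D_0.$$
Put $u=\|\gamma-\gamma^*\|_1$. Pinsker's inequality, $D(\gamma\|\gamma^*)\ge u^2/2$, gives $D(\gamma\|p_0)\ge D_0+u^2/2$.

For strictly positive $\gamma\ne p_0$, the ratio $\gamma/p_0$ is not constant, so $V(\gamma\|p_0)>0$. Thus $\sqrt{V(\cdot\|p_0)}$ is smooth on a neighborhood of the compact convex set $\Gamma$ in the simplex. It is therefore Lipschitz on $\Gamma$ in the $\ell_1$ norm, with some constant $\Lambda$. Completing the square,
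$$nD(\gamma\|p_0)+z\sqrt{nV(\gamma\|p_0)}\ge a_n+\tfrac12nu^2-|z|\Lambda\sqrt n\,u\ge a_n-\tfrac12z^2\Lambda^2.$$
Take $K_1=z^2\Lambda^2/2$. ∎

### C. Proof of Lemma 5

The Berry–Esseen theorem [15, Ch. XVI] states the following. If $W_n$ is a sum of $n$ i.i.d. variables with variance $v>0$ and third absolute central moment $\mu_3$, then
$$\sup_y\big|P(W_n\le\mathbb EW_n+y\sqrt{nv})-\Phi(y)\big|\le\frac{3\mu_3}{v^{3/2}\sqrt n}.$$
By (S), our summands are uniformly bounded. Their variances are positive, so by compactness they lie in a fixed interval $[v_-,v_+]$ with $v_->0$. Hence the right side is at most $C/\sqrt n$ for a single constant $C$.

Take $y=z\pm K/\sqrt{nv}$, where $K=(C+3)\sqrt{v_+}/\Phi'(z)$. Then $\mathbb EW_n+y\sqrt{nv}=w_n\pm K$, and
$$\pm\big(\Phi(y)-\epsilon\big)\ge\pm\Big(\Phi\big(z\pm K/\sqrt{nv_+}\big)-\Phi(z)\Big)=\frac{C+3+o(1)}{\sqrt n}.$$
The $o(1)$ term does not depend on $\gamma$. Subtracting the error $C/\sqrt n$ gives both inequalities for large $n$. ∎
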